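\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\spt}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator*{\osc}{osc}

\begin{document}
\title{SINGULAR FRACTIONAL EIGENFUNCTIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
\textsf{We determine the interior regularity of the Dirichlet eigenfunctions of the fractional $p$-Laplacian for large $p$. In a ball, a cube or a strictly convex domain, an eigenfunction is locally Lipschitz continuous if and only if it is a first eigenfunction. For $s>1/2$ the optimal H\"older exponent of every higher eigenfunction is $sp/(p-2)$, up to an error that is exponentially small in $p$, and the singular set has dimension at least $n-1-o(1)$. For second eigenfunctions this holds for all $s$. In Lipschitz domains the eigenfunctions with large eigenvalues are singular in the same way.}
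\end{abstract}

\section{Introduction}

Let $\Omega$ be a bounded domain in $\Rn$, $0<s<1$ and $p>2$. The critical points of the quotient
$$
\frac{\displaystyle\int_{\Rn}\!\int_{\Rn}\frac{|u(x)-u(y)|^p}{|x-y|^{n+sp}}\,dx\,dy}{\displaystyle\int_{\Rn}|u|^p\,dx},
\qquad u=0\ \text{ in }\Rn\setminus\Omega,
$$
are the weak solutions in $\Omega$ of
\begin{equation}\label{eig}
(-\Delta_p)^su\,(x):=2\int_{\Rn}\frac{|u(x)-u(y)|^{p-2}\bigl(u(x)-u(y)\bigr)}{|x-y|^{n+sp}}\,dy=\lambda|u|^{p-2}u.
\end{equation}
This eigenvalue problem was introduced by Lindgren and Lindqvist \cite{LL14}, who wrote $\alpha p$ for $n+sp$ and were mainly interested in large $p$. They pointed out that a regularity theory was missing, and they relied on the H\"older continuity supplied by the Sobolev embedding. We shall see that for the higher eigenfunctions hardly anything more is true.

This is contrary to what the later development suggests. Explicit H\"older exponents were found in \cite{BLS18} and \cite{BDL25}. The solutions of $(-\Delta_p)^su=0$ have H\"older continuous gradients, see \cite{GJS25} and, for the full range of parameters, \cite{arX26}. So do all eigenfunctions of the ordinary $p$-Laplacian. For \eqref{eig}, a theorem of Biswas and Sen \cite{BS25} gives local Lipschitz continuity when $sp>p-2$. In the remaining range, which contains all large $p$, it gives every H\"older exponent below
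$$
\gamma=\frac{sp}{p-2}.
$$
Estimates of this kind are known to be sharp for the Poisson equation, where one is free to choose the right-hand side, cf.\ \cite{GJ26} and \cite{Xia26}. In the eigenvalue problem there is nothing to choose.

Our main result is that the singularities appear by themselves. Let $\Omega$ be an interval, a ball, a cube or a strictly convex domain, and let $p\geq p_0(s,\Omega)$. Then \emph{the first eigenfunction is the only one that is locally Lipschitz continuous}. The threshold $p_0$ is the same for the whole spectrum, and the eigenvalues are not assumed to be of minimax type. If $s>1/2$, every higher eigenfunction satisfies
\begin{equation}\label{growth}
C^{-1}r^{\gamma+\theta^p}\leq\osc_{B(x,r)}u\leq Cr^{\gamma-\theta^p}
\qquad\text{for $x\in\Sigma$ and all small $r$.}
\end{equation}
Here $\theta<1$ is independent of $p$, and $\Sigma$ is a non-empty compact subset of $\Omega$. Its Hausdorff dimension exceeds any given number below $n-1$ when $p$ is large. For second eigenfunctions this is true for all $s\in(0,1)$. Thus \emph{the optimal H\"older exponent lies between $\gamma$ and $\gamma+\theta^p$}. Theorem \ref{main} is the statement for general domains, and Corollaries \ref{convex} and \ref{lipschitz} treat convex and Lipschitz domains. All results are locally uniform in $s$, so that they cover the regime of \cite{LL14}, where $\alpha<1$ is fixed.

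The cause is the interaction between nodal domains, which was first observed in \cite{LL14}. Near a peak of height $1$, write $u=1+w/p$. The right-hand side of \eqref{eig} then behaves like $e^w$, and so does the interaction with the complement of $\Omega$. The interaction with a peak of height $-1$ behaves like $(2+w/p)^{p-1}\approx 2^{p-1}e^{w/2}$. In a window of width about $p^{-1/s}$ the equation is therefore close to
$$
(-\Delta_p)^sw=ae^{w}-be^{w/2}.
$$
The right-hand side has a simple zero, through which it increases. Where $w$ crosses that level, one sees the equation $(-\Delta_p)^sw=cw$ with $c>0$, which is invariant under $w\mapsto\rho^{-\gamma}w(\rho x)$. We call such a crossing a \emph{front}. The proof has two parts: a front contains smaller fronts (Section \ref{sec:fronts}), and a higher eigenfunction contains a front (Sections \ref{sec:forces} and \ref{sec:higher}).

Both parts use the limit $p\to\infty$, in which the equation becomes a transport problem with the concave cost $|x-y|^s$. This way of passing to the limit goes back to Evans and Gangbo \cite{EG99}. It was applied to first eigenvalues in \cite{CPJ09} and \cite{DRSS15}, and to non-local equations also in \cite{Jyl15}. That a strictly concave cost forbids intermediate stops is well known, see \cite{GM96}. For linear operators with integrable kernels, a non-monotone reaction term can produce discontinuous solutions \cite{BFRW97}; our fronts may be regarded as a counterpart for a strongly singular kernel.

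Several questions remain. The number $p_0$ comes from a compactness argument and is not explicit. For $s\leq1/2$ we prove \eqref{growth} only for eigenfunctions that satisfy a Poho\v{z}aev type identity; any other eigenfunction fails to be H\"older continuous with an exponent above $1/2$. We do not know whether the singular set is a hypersurface. About the question in \cite{LL14} whether the spectrum is countable, we obtain only an asymptotic statement for an interval, in Section \ref{sec:1d}.

\section{Preliminaries and Notation}

We fix a compact interval $I\subset(0,1)$ and always assume that $s\in I$ and $sp\geq 2n$. A constant is \emph{universal} if it depends only on $n$ and $I$. We write $B_r=B(0,r)$ and
$$
\Phi(t)=|t|^{p-2}t,\qquad K(h)=|h|^{-n-sp},\qquad \delta(x)=\dist(x,\Rn\setminus\Omega).
$$
For a pair $(x,y)$ we put $h=x-y$ and $[v]=v(x)-v(y)$. The pair \emph{begins} at $x$ and \emph{ends} at $y$, and $|h|$ is its length. If $D$ is a ball or $\Rn$, let
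$$
\E_D(v,\psi)=\int_D\!\int_D\Phi([v])\,[\psi]\,K\,dx\,dy,\qquad \E_D(v)=\E_D(v,v).
$$
The index is omitted when $D=\Rn$. We say that $\A_Dv=f$ in an open set $U\subset D$, if $\E_D(v,\psi)=\int f\psi$ for all $\psi\in W^{s,p}(D)$ with compact support in $U$. If $U\subset\subset D'\subset D$, then
\begin{equation}\label{restrict}
\A_{D'}v=f-2\int_{D\setminus D'}\Phi\bigl(v(x)-v(y)\bigr)K(x-y)\,dy\quad\text{in }U.
\end{equation}
An eigenfunction is a non-zero element of the closure of $C_0^\infty(\Omega)$ in $W^{s,p}(\Rn)$ with $\A u=\lambda\Phi(u)$ in $\Omega$. The first eigenvalue is simple, its eigenfunction has no zeros in $\Omega$, and all other eigenfunctions change sign, see \cite{LL14} and \cite{BP16}.

Morrey's inequality in a ball $D$,
\begin{equation}\label{morrey}
|[v]|\leq C\,\E_D(v)^{1/p}\,|h|^{s-n/p},
\end{equation}
holds with a universal constant. This is seen by comparing the mean values of $v$ over the sets $D\cap B(x,2^{-k}|h|)$. We also need the following part of \cite[Theorem 1.2]{BS25}.

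\begin{thm}[Biswas--Sen]\label{bs}
Let $p>2$. A bounded local weak solution of $(-\Delta_p)^su=f$, with $f\in C^{0,\beta}_{\rm loc}$, belongs to $C^{0,\beta'}_{\rm loc}$ for every $\beta'<\min\{1,\frac{sp+\beta}{p-1},\gamma\}$.
\end{thm}

The fixed point of $\beta\mapsto(sp+\beta)/(p-1)$ is $\gamma$. By iteration, every eigenfunction belongs to $C^{0,\beta}_{\rm loc}(\Omega)$ for all $\beta<\min\{1,\gamma\}$.

We often consider sequences $p_j\to\infty$, $s_j\to s$. The index is then suppressed in $p$, $\Phi$ and $K$, and subsequences are not relabelled. A quantity is \emph{negligible} if it is $O(\theta^{p})$ for some $\theta<1$. The basic observation is that
\begin{equation}\label{slack}
|t|^{p-1}K(h)\leq\theta^{p-1}|h|^{-n-s}\qquad\text{when}\quad|t|\leq\theta|h|^s.
\end{equation}
In particular, suppose that $|t-v(y)|\leq\theta|x-y|^s$ and $|x-y|\geq r$ in the domain of integration, with fixed $\theta<1$ and $r>0$. Then $\int\Phi(t-v(y))K(x-y)\,dy$ is negligible, and so are its first and second derivatives in $(x,t)$.

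We use the product rule
\begin{equation}\label{product}
[\zeta v]=\zeta_*[v]+v^*[\zeta],
\end{equation}
where $\zeta_*=\min\{\zeta(x),\zeta(y)\}$ and $v^*$ is the value of $v$ at that point of the pair where $\zeta$ is larger. Our test functions are built from cones that are less steep than $|x|^s$.

\begin{lemma}[Cone test]\label{cone}
Fix $0<\theta<1$ and $L,N>0$, and let $M\geq1$. Let $D$ be a ball of radius at most $p^N$, let $v\in W^{s,p}(D)$, and suppose that $|[b]|\leq\theta\min\{L|h|,|h|^s\}$ in $D$. Put
$$
\psi=\min\{(v-b)^+,2M\},\qquad Q=\{1\leq v-b\leq2M-1\}.
$$
Then, for large $p$,
$$
\E_D(v,\psi)\geq(1-\sqrt\theta)\int_Q\!\int_D|[v]|^{p-1}\min\{1,|[v]|\}\,K\,dy\,dx-\theta^{p/4}.
$$
\end{lemma}

\begin{proof}
If $|[b]|\leq\sqrt\theta\,|[v]|$, then $[v][\psi]\geq0$. If in addition $x\in Q$, then $|[\psi]|\geq\min\{1,(1-\sqrt\theta)|[v]|\}$. On the remaining pairs both integrands are bounded in modulus by $2\theta^{p/2}\min\{L|h|,|h|^s\}^pK$. The integral of this function over $D\times D$ is at most $C\theta^{p/2}|D|\log p$.
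\end{proof}

\section{The First Eigenfunction}

\begin{thm}\label{first}
Let $sp<p-2$. The first eigenfunction is locally Lipschitz continuous in $\Omega$.
\end{thm}

\begin{proof}
Let $u>0$ in $\Omega$. Choose $\beta<\gamma$ with $\beta(p-1)>sp$ and $\beta(p-2)>sp-\frac12$. Since $u\in C^{0,\beta}_{\rm loc}$, the integral in \eqref{eig} converges absolutely and the equation holds at every point. Let $\chi$ be a smooth, radially non-increasing function with $\chi=1$ in $B_{1/2}$ and $\chi=0$ outside $B_1$. Put $K_r(z)=K(z)(1-\chi(z/r))$ and
$$
\Psi_r(x,t)=2\int\Phi(t-u(y))K_r(x-y)\,dy-\lambda\Phi(t).
$$
The equation reads
\begin{equation}\label{split}
2\int\Phi\bigl(u(x)-u(x+z)\bigr)K(z)\chi(z/r)\,dz+\Psi_r(x,u(x))=0.
\end{equation}
We have $|\nabla_x\Psi_r|\leq Cr^{-sp-1}$ for bounded $t$, and
$$
\frac{t\,\partial_t\Psi_r}{p-1}=\Psi_r+2\int|t-u(y)|^{p-2}u(y)K_r(x-y)\,dy.
$$
Take $(x,t)=(x_0,u(x_0))$ with $x_0\in\Omega$ and let $r\to0$. Then $\Psi_r\to0$, while the last integral increases to a positive limit, because $u\geq0$. Moreover, $\partial_t\Psi_r$ increases as $r$ decreases. Hence $\partial_t\Psi_r\geq c>0$ in a fixed neighbourhood of $(x_0,u(x_0))$ for all $r\leq r_0$.

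Let $B$ be a small ball around $x_0$ and $d(x)=\dist(x,\Rn\setminus B)$. For a small vector $e$ let $v=u(\cdot+e)-u$. Suppose that $d^{\,2sp+2}v$ has a positive maximum at $x\in B$, and write $d=d(x)$. Then $v(x+z)\leq v(x)(1+C|z|/d)$ for $|z|\leq d/2$. Take $r=\e d^2$ and subtract \eqref{split} at $x$ from \eqref{split} at $x+e$. This gives
$$
c\,v(x)\leq C|e|\,r^{-sp-1}+\frac{Cv(x)}{d}\int_{B_r}|z|^{\beta(p-2)+1}K(z)\,dz\leq C|e|\,r^{-sp-1}+C\sqrt\e\,v(x).
$$
For a small fixed $\e$ we obtain $d^{\,2sp+2}v\leq C|e|$ in $B$.
\end{proof}

\section{The Limit Flow}

Suppose that $|[v]|\leq|h|^s$ on a set. A pair of distinct points is called \emph{taut} if $[v]=|h|^s$. Since $|x-y|^s+|y-z|^s>|x-z|^s$ when $x\neq y\neq z$, \emph{no point is both the end of a taut pair and the beginning of one.}

\begin{lemma}[Limit flow]\label{flow}
Let $D$ be a ball or $\Rn$, and let $U\subset D$ be open. Let $v_j$ be uniformly bounded and $v_j\to v$ locally uniformly in $\ol D$. Suppose that $m_j^{1/p}\to1$ and that
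$$
\int_Q\!\int_D|[v_j]|^pK\,dy\,dx\leq C_Q\,m_j\qquad\text{for bounded }Q\subset D.
$$
In each open $U'\subset\subset U$, let $\A_Dv_j=f_j$ for large $j$, where $f_j/m_j$ is bounded in $L^1(U')$ and tends to a measure $\nu$. Then $|[v]|\leq|h|^s$ in $\ol D$, and a subsequence of the measures
$$
\pi_j=2m_j^{-1}\bigl([v_j]^+\bigr)^{p-1}K\,dx\,dy
$$
converges vaguely, off the diagonal of $\ol D\times\ol D$, to a measure $\pi$ with these properties.
\begin{enumerate}
\item[\rm(i)] $\pi$ is concentrated on the taut pairs.
\item[\rm(ii)] In $U$, the first marginal of $\pi$ is $\nu^+$ and the second one is $\nu^-$.
\item[\rm(iii)] $[v_j]\pi_j\to[v]\pi$ vaguely in all of $U\times U$: no energy is lost to the diagonal.
\end{enumerate}
\end{lemma}

\begin{proof}
If $|[v]|>|h|^s$ at some pair, the energies would grow exponentially. By \eqref{slack}, the pairs with $[v_j]\leq\frac12|h|^{s_j}$ and one point in $Q$ contribute a negligible amount to $\int\min\{1,|h|\}\,d\pi_j$. The other pairs with one point in $Q$ have bounded length, and on them $\int|h|^{s_j}\,d\pi_j\leq C$. Hence $\pi$ exists, and (i) follows from \eqref{slack}. Neither very short nor very long pairs matter for a Lipschitz test function, so that
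\begin{equation}\label{div}
\int[\psi]\,d\pi=\int\psi\,d\nu
\end{equation}
for Lipschitz $\psi$ with compact support in $U$. The function $|h|^s$ is $\pi$-integrable over the pairs with one point in $Q$. By mollification and dominated convergence, \eqref{div} holds also when $\psi$ is only $s$-H\"older continuous.

Let $P_r$ be the closed set of points that begin a taut pair of length at least $r$. If $z\in P_r$ has the partner $y$, then
$$
v(x)\leq v(y)+|x-y|^s\leq v(z)+sr^{s-1}|x-z|.
$$
Let $V\subset\subset U$ be a ball so small that $sr^{s-1}|h|\leq\frac14|h|^s$ in $V$, and let $F\subset P_r\cap V$ be compact. Put $b(x)=\min_{z\in F}\{v(z)+\frac12|x-z|^s\}$. Then $v-b=0$ on $F$ and $v-b\leq-\frac14\dist(\cdot,F)^s$ in $V$. We use in \eqref{div} the function
$$
\psi_\e=\bigl(1+(v-b)/\e\bigr)^+\ \text{ in }V,\qquad\psi_\e=0\ \text{ elsewhere}.
$$
It tends to the characteristic function of $F$ as $\e\to0$. On taut pairs in $V\times V$ we have $[\psi_\e]\geq0$, and Fatou's lemma applies. The other pairs with $[\psi_\e]\neq0$ have lengths bounded from below, and there we use dominated convergence. No taut pair ends in $F$, and so $\pi(F\times\ol D)\leq\nu(F)$. By inner regularity, and since $r$ is arbitrary, the first marginal is at most $\nu^+$ in $U$. In the same way the second marginal is at most $\nu^-$. Their difference is $\nu$ by \eqref{div}. This proves (ii).

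Finally, let $\zeta\geq0$ be Lipschitz with compact support in $U$. By \eqref{product} and \eqref{div},
\begin{align*}
\int\zeta_*[v_j]\,d\pi_j&=\frac1{m_j}\int f_j\zeta v_j\,dx-\int v_j^*[\zeta]\,d\pi_j\\
&\longrightarrow\int\zeta v\,d\nu-\int v^*[\zeta]\,d\pi=\int\zeta_*[v]\,d\pi.
\end{align*}
This gives (iii).
\end{proof}

\section{Fronts}\label{sec:fronts}

We first study the following situation.

\begin{quote}
$(\star)$\quad $B\subset\subset D$ are balls, $w_j\to w$ uniformly in $\ol D$, $\E_D(w_j)\leq C$, and
$$
\A_Dw_j=S_j(x,w_j)\quad\text{in }B.
$$
The values of $w_j$ in $B$ lie in a compact interval $J$ with $0$ in its interior. In $C^2(\ol B\times J)$ the functions $S_j$ tend to a function $S(t)$, independent of $x$, with $S(0)=0$, $S'(0)=c>0$ and $c/2\leq S'\leq2c$.
\end{quote}

Lemma \ref{flow} applies with $m_j=1$ and $\nu=S(w)\,dx$. Thus $\pi$ carries mass from $\{w>0\}$ to $\{w<0\}$. A good example to keep in mind is $w(x)=2^{s-1}|x|^{s-1}x$ on the line, whose taut pairs are $(x,-x)$, $x>0$. The next lemma says that every nearly taut pair straddles the level zero in a similar way.

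\begin{lemma}\label{straddle}
There are universal constants $c_1,C_1,\e_1>0$, with $C_1\e_1\leq1$, such that the following holds under $(\star)$. Let $0<\e\leq\e_1$, $y\in\ol D$, $L=|y-z|>0$ and $B(z,C_1\e L)\subset B$. Then
$$
w(y)-w(z)\geq(1-c_1\e)L^s\quad\text{implies}\quad w(z)<-c_1\e L^s.
$$
The same is true for $-w$.
\end{lemma}

\begin{proof}
We use only the properties of $\pi$ and the bounds $c/2\leq S(t)/t\leq2c$, so we may rescale to $L=1$. Take $c_1=\frac18\min I$, and $C_1$ with $(C_1-2)^s\geq4$ for all $s\in I$. Assume that $w(z)\geq-c_1\e$. For all $x\in\ol D$,
\begin{equation}\label{below}
w(x)\geq w(z)+1-c_1\e-|x-y|^s\geq-2c_1\e+s(1-|x-y|).
\end{equation}
Hence $w\geq-C\e$ in $B(z,C_1\e)$, and $w>0$ in $B(z',\e/2)$, where $z'=z+\e(y-z)$.

Let $G=B(z',\e/4)$. By Lemma \ref{flow}, $\pi$-almost every pair $(x,x')$ with $x\in G$ is taut and ends outside $B(z',\e/2)$. Its length $l$ is thus at least $\e/4$. We have $w(x)\leq w(z)+(2\e)^s$ and $|x'-y|\leq1+l$. The first inequality in \eqref{below}, used at $x'$, yields
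$$
l^s+1-(1+l)^s\leq(2\e)^s+c_1\e\leq3\e^s.
$$
The left-hand side increases with $l$ and is at least $l^s-l$. For small $\e$ it follows that $l<(C_1-2)\e$, so that $x'\in B(z,C_1\e)$. Consequently $w(x)=l^s+w(x')\geq\e^s/8$ for almost every $x\in G$. All the mass leaving $G$ arrives in $B(z,C_1\e)$, and therefore
$$
\frac{c\,\e^s}{16}\,|G|\leq\nu^+(G)\leq\nu^-\bigl(B(z,C_1\e)\bigr)\leq C\,c\,\e^{n+1}.
$$
This is impossible for small $\e$, since $s<1$.
\end{proof}

Put $\eta=c_1\e_1$. The lemma has three consequences.
\begin{enumerate}
\item[(a)] A zero of $w$ in $B$ belongs to no taut pair. (Take $\e$ small.)
\item[(b)] If $w(z)=0$ and $B(z,|y-z|)\subset B$, then $|w(y)|\leq(1-\eta)|y-z|^s$.
\item[(c)] If $(x,y)$ is taut, of length $L$, and $B(x,L)\cup B(y,L)\subset B$, then $w(x)>\eta L^s$ and $w(y)<-\eta L^s$.
\end{enumerate}
We fix a universal radius $R\geq3$ such that
\begin{equation}\label{R}
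3+(1-\eta)r^s\leq(1-\eta/2)(r-1)^s\qquad\text{for }r\geq R,\ s\in I.
\end{equation}

\begin{definition}
A function $w\in W^{s,p}(B_R)$ is an \emph{$\e$-front} if
\begin{itemize}
\item $\E_{B_R}(w)\leq5R^2|B_R|$, and $|w|\leq2$ in $B_1$;
\item in $\ol B_{1/2}$ it takes a value $\geq\eta/2$ and a value $\leq-\eta/2$;
\item $\A_{B_R}w=S(x,w)$ in $B_1$, where $S\in C^2(\ol B_1\times[-2,2])$ and
$$
S(0,0)=0,\qquad\partial_tS(0,0)=1,\qquad|\nabla_xS|+|D^2S|\leq\e.
$$
\end{itemize}
\end{definition}

\begin{lemma}[Magnification]\label{zoom}
Assume $(\star)$ and put $\e_j=\sup(|\nabla_xS_j|+|D^2S_j|)$. Let $z_0\in B$ be a zero of $w$ and let $\rho_*>0$. Every point $x_0$ with $w(x_0)>0$ that is close enough to $z_0$ lies in a ball $B(z,\rho)$, with $\rho\leq\rho_*$ and $\ol B(z,R\rho)\subset B$, which has the following property. There are numbers $t_j\to0$ and $c_j$ such that, for large $j$,
$$
\widetilde w_j(x)=\frac{w_j(z+\rho x)-t_j}{a_j},\qquad a_j=\bigl(c_j\rho^{s_jp}\bigr)^{1/(p-2)},
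$$
is an $\widetilde\e_j$-front. Here $c_j-\partial_tS_j(z,t_j)$ is negligible, and
$$
\widetilde\e_j\leq Cc^{-1}\rho^{\min\{s,1-s\}}\e_j+\text{\rm a negligible term},
$$
with a universal $C$.
\end{lemma}

\begin{proof}
By Lemma \ref{flow}(ii), a dense set of points near $x_0$ begin taut pairs that end outside the open set $B\cap\{w>0\}$. Hence $x_0$ itself begins a taut pair $(x_0,y_0)$. By (a), its length $L$ tends to zero as $x_0\to z_0$. By (c), $w(x_0)>\eta L^s$ and $w(y_0)<-\eta L^s$. Let $z$ be a zero of $w$ on the segment between $x_0$ and $y_0$, and let $\rho=2L$.

For $|x-z|\leq\rho$ and $|t|\leq\frac52\rho^s$ define
$$
H_j(x,t)=2\int_{D\setminus B(z,R\rho)}\Phi(t-w_j(y))K(x-y)\,dy.
$$
In this integral $|t-w_j(y)|\leq\theta|x-y|^{s_j}$ for some $\theta<1$ and all large $j$. For $|y-z|\leq\frac12\dist(z_0,\partial B)$ this follows from (b) and \eqref{R}. For the other $y$ it follows from (a) at the point $z_0$ and compactness, provided that $x_0$ is close to $z_0$. Thus $H_j$ is negligible in $C^2$.

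The function $(S_j-H_j)(z,\cdot)$ has a zero $t_j\to0$. Let $c_j$ be its derivative at $t_j$. Then $c_j\to c$ and $a_j\to\rho^s$. By \eqref{restrict} and scaling, $\widetilde w_j$ satisfies the equation in the definition of a front, with
$$
\widetilde S_j(x,t)=\frac{(S_j-H_j)(z+\rho x,\,t_j+a_jt)}{c_ja_j}.
$$
The derivatives that enter $\widetilde\e_j$ acquire the factors $\rho/a_j$, $a_j$, $\rho$ and $\rho^2/a_j$, each divided by $c_j$. This gives the bound for $\widetilde\e_j$.

Since $|w|\leq\rho^s$ in $B(z,\rho)$, we have $|\widetilde w_j|\leq2$ in $B_1$. The points $x_0$ and $y_0$ provide the two required values, because $2^{-s}\eta>\eta/2$. Finally, by Lemma \ref{flow},
$$
\limsup_{j\to\infty}\E_{B(z,R\rho)}(w_j)\leq(2R\rho)^s\,\nu^+\bigl(\ol B(z,R\rho)\bigr)\leq4R^2|B_R|\,c\,\rho^{n+2s},
$$
and $\E_{B_R}(\widetilde w_j)=\E_{B(z,R\rho)}(w_j)/(c_ja_j^2\rho^n)$.
\end{proof}

From now on we fix a number $d$ with $0\leq d<n-1$; if $n=1$ we take $d=0$.

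\begin{prop}\label{repro}
There are $\e_0,\rho_0>0$, $\theta<1$ and $p_0$, depending only on $n,I,d$, with the following property. Let $p\geq p_0$, and let $w$ be an $\e$-front with $\e\leq\e_0$. Then there are finitely many balls $B(z_i,\rho_i)$ such that the balls $\ol B(z_i,2\rho_i)$ are disjoint subsets of $B_1$,
$$
\rho_0\leq\rho_i\leq\tfrac12,\qquad\sum\rho_i^{\,d}\geq1,
$$
and each function
$$
\frac{w(z_i+\rho_ix)-t_i}{(c_i\rho_i^{sp})^{1/(p-2)}}
$$
is an $(\e/2+\theta^p)$-front, for suitable $t_i$ and $c_i$ with $|c_i-1|\leq3\e+\theta^p$.
\end{prop}

\begin{proof}
If not, there is a counterexample $w_j$ for the constants $\e_0=\rho_0=1/j$, $\theta=1-1/j$, $p_0=j$. By \eqref{morrey} a subsequence satisfies $(\star)$, with $B=B_1$, $D=B_R$ and $S(t)=t$. There are points $x^\pm\in\ol B_{1/2}$ and a universal $a\in(0,\frac14]$ such that $\pm w>0$ in $\ol B(x^\pm,a)$.

Consider the segments from $x^++e$ to $x^-+e$, where $e$ is orthogonal to $x^+-x^-$ and $|e|\leq a$. On each of them there is a first zero $z_0$ of $w$, and $w>0$ before it. Hence each segment meets one of the balls in Lemma \ref{zoom}. If $n=1$, we keep this single ball. If $n\geq2$, the projections of the balls along $x^+-x^-$ cover a closed $(n-1)$-dimensional disc of radius $a$. By compactness and Vitali's lemma we can select finitely many of them, with disjoint closed doubles, such that $\sum(6\rho_i)^{n-1}\geq a^{n-1}$. If $\rho_*$ was chosen small, then $\sum\rho_i^{\,d}\geq1$, and also $C\rho_i^{\min\{s,1-s\}}\leq\frac12$. By Lemma \ref{zoom}, these fixed balls have all the required properties for $w_j$ when $j$ is large. This is a contradiction.
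\end{proof}

We may assume that $\e_0\leq1/10$. We say that $u$ \emph{contains a front} in $\Omega$, if $(u(z+\rho x)-t)/a$ is an $\e_0$-front for some ball $B(z,\rho)\subset\Omega$ and some numbers $t$ and $a\neq0$.

\begin{thm}\label{frontthm}
Let $p$ be large, depending only on $n,I,d$. If $u$ contains a front in $\Omega$, then \eqref{growth} holds on a compact set $\Sigma\subset\Omega$ with $\mathcal H^d(\Sigma)>0$. The number $\theta$ is that of Proposition \ref{repro}.
\end{thm}

\begin{proof}
We may assume that $u$ is itself an $\e_0$-front and that $\theta^p\leq\e_0/2$. Then Proposition \ref{repro} can be iterated indefinitely. Let $\Sigma$ be the set of points that belong to a closed ball of every generation.

Fix $x\in\Sigma$. Let $r_k\leq2^{-k}$ be the radius of its ball in generation $k$, and let $A_k$ be the product of the first $k$ normalizing factors. The oscillation of $u$ in this ball lies between $\eta A_k$ and $4A_k$, and
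$$
A_k=r_k^{\gamma}\,(c_1\cdots c_k)^{1/(p-2)},
$$
where $c_1,\dots,c_k$ now denote the successive constants from the proposition. The front in generation $k$ has a parameter at most $2^{-k}\e_0+2\theta^p$. Hence
$$
|\log(c_1\cdots c_k)|\leq C+Ck\theta^p\leq C+(p-2)\theta^p\log(1/r_k)
$$
for large $p$. If $r_{k+1}<r\leq r_k$, then $B(x,r)$ contains the ball of generation $k+2$ and is contained in that of generation $k-1$. Successive radii have a ratio at least $\rho_0$. This proves \eqref{growth}.

Distribute a unit mass on $\Sigma$ by dividing the mass of each ball among its successors in proportion to $\rho_i^{\,d}$. Since $\sum\rho_i^{\,d}\geq1$, a ball of radius $r_k$ receives at most $r_k^d$. The ball $B(x,r)$ meets only one ball of generation $k$, and so its mass is at most $(r/\rho_0)^d$. Thus $\mathcal H^d(\Sigma)>0$.
\end{proof}

\section{The Balance of Forces}\label{sec:forces}

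For $\xi\in C_0^\infty(\Omega;\Rn)$ let $u_t=u\circ(\mathrm{id}+t\xi)^{-1}$. A change of variables shows that $g(t)=\E(u_t)-\lambda\int|u_t|^p$ is smooth near $t=0$. We call an eigenfunction \emph{stationary} if $g'(0)=0$ for all $\xi$, that is, if
\begin{equation}\label{stat}
\iint|[u]|^pK\Bigl\{\dive\xi(x)+\dive\xi(y)-(n+sp)\frac{[\xi]\cdot h}{|h|^2}\Bigr\}dx\,dy=\lambda\int|u|^p\dive\xi\,dx.
\end{equation}

\begin{lemma}\label{statlem}
An eigenfunction in $C^{0,\beta}_{\rm loc}(\Omega)$ with $\beta>1/2$ is stationary. In particular, all eigenfunctions are stationary when $s>1/2$. Second eigenfunctions are stationary for every $s$.
\end{lemma}

\begin{proof}
By convexity and the equation,
$$
\E(u_t)-\E(u)\geq p\lambda\int\Phi(u)(u_t-u)\geq\lambda\int\bigl(|u_t|^p-|u|^p\bigr)-C\|u_t-u\|_\infty^2.
$$
Thus $g(t)\geq g(0)-C|t|^{2\beta}$, and $g'(0)=0$ if $\beta>1/2$. When $s>1/2$, such an exponent is provided by Theorem \ref{bs}.

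The second eigenvalue $\lambda_2$ is the infimum, over all odd continuous maps of the circle into the admissible functions of unit $L^p$-norm, of the maximum of $\E$ on the image \cite[Section 4]{BP16}. Let $u$ be a second eigenfunction, and let $q(t,a,b)$ be the Rayleigh quotient of $au_t^+-bu_t^-$, where $a^2+b^2=1$. Then $\max_{a,b}q(t,a,b)\geq\lambda_2$. Test the equation with $|a|^pu^+-|b|^pu^-$ and use Jensen's inequality in the form
$$
|aX+bY|^p\leq(X+Y)^{p-1}\bigl(|a|^pX+|b|^pY\bigr),\qquad X,Y>0.
$$
This shows that $q(0,a,b)\leq\lambda_2$, with equality only for $a=b$. The maximum points $(a_t,b_t)$ of $q(t,\cdot,\cdot)$ therefore approach the line $a=b$ as $t\to0$. We have $q(t,a_t,b_t)\geq q(0,a_t,b_t)$ for both signs of $t$, and $\partial_tq$ is continuous. Hence $\partial_tq(0,a,a)=0$, which means that $g'(0)=0$.
\end{proof}

The natural length attached to an eigenvalue is $\ell=\lambda^{-1/(sp)}$. In the dilated domain $\Omega/\ell$ the eigenvalue is $1$. The following estimate does not depend on the size of that domain.

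\begin{lemma}\label{local}
Let $u$ be an eigenfunction with $\lambda=1$ and $\|u\|_\infty=1$, and put $m=\max_z\int_{B(z,1)}|u|^p$. For large $p$, with a universal $C$,
$$
\int_{B(z,1)}\int_{\Rn}|[u]|^pK\,dy\,dx\leq Cm\quad\text{for all }z,\qquad m\geq p^{-C}.
$$
\end{lemma}

\begin{proof}
Let $e(x)=\int|[u]|^pK\,dy$ and $E=\sup_z\int_{B(z,L)}e$, where $L\geq2\cdot4^{1/s}$. Let $\zeta$ be $1/L$-Lipschitz, equal to $1$ in $B(z,L)$ and to $0$ outside $B(z,2L)$. Testing with $\zeta u$ gives, by \eqref{product},
$$
\iint\zeta_*|[u]|^pK\leq C_Lm+\iint|[u]|^{p-1}|[\zeta]|\,K.
$$
In the last integral, the pairs with $|[u]|\leq\frac12|h|^s$ contribute at most $C_L2^{-p}$. The others satisfy $|h|\leq4^{1/s}$ and $|[\zeta]|\leq C|[u]|/L$, so they contribute at most $CE/L$. The left-hand side is at least $\int_{B(z,L/2)}e-C_L2^{-p}$. Covering a ball by balls of half its radius, we get $E\leq C_L(m+2^{-p})+CE/L$. For a large universal $L$ this gives $E\leq C(m+2^{-p})$.

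By \eqref{morrey}, $u$ has a universal H\"older modulus. Hence $|u|\geq1-1/p$ in a ball of radius $p^{-C}$. The lower bound for $m$ follows, and the term $2^{-p}$ can be dropped.
\end{proof}

Now let $u_j$ be stationary eigenfunctions in domains $\Omega_j$, with $p_j\to\infty$, $\lambda=1$ and $\|u_j\|_\infty=1$. We translate them so that the maximum $m_j$ is attained at $z=0$. For a subsequence, $u_j\to u$ and $\delta_j\to\delta$ locally uniformly; here $\delta\equiv\infty$ is allowed. The function $u$ vanishes outside $O=\{\delta>0\}$. The measures $m_j^{-1}|u_j|^p\,dx$ and $m_j^{-1}|u_j|^{p-1}\,dx$ have a common limit $\mu\neq0$, supported in $\{|u|=1\}$. Lemma \ref{flow} applies with $D=\Rn$, $U=O$ and $\nu=u\mu$.

\begin{prop}\label{macro}
The following statements hold, and so do their counterparts for $-u$.
\begin{enumerate}
\item[\rm(i)] If $u(x_*)=1$ and $(x_*,y)$ is taut, then $u(y)=0$ or $u(y)=-1$. Thus the length of the pair is $1$ or $2^{1/s}$.
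\item[\rm(ii)] $\pi$-almost every pair that begins in $\{u>0\}$ begins at a point $x$ with $u(x)=1$. It either ends in $\{u=-1\}$, or it ends outside $O$ and $|h|=\delta(x)=1$.
\item[\rm(iii)] For $\mu$-almost every $x$ with $u(x)=1$, the conditional $\pi$-average of $|h|^{s-2}h$ over the pairs beginning at $x$ is zero.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Suppose that $0<|u(y)|<1$. We have $u(x)\geq1-|x-x_*|^s\geq u(y)-L|x-y|$ for some $L>0$. Let $D\subset\subset O$ be a small ball centred at $y$, with $|u|<1$ in $\ol D$. For a small $\tau>0$ define
$$
\psi_j(x)=\bigl(\tau+u(y)-u_j(x)-2L|x-y|\bigr)^+\quad\text{in }D,
$$
and $\psi_j=0$ outside $D$. For large $j$ it is supported in $B(y,2\tau/L)$. By Lemma \ref{cone}, $\E_D(u_j,\psi_j)$ is bounded from above by a negligible quantity. Also $\int\Phi(u_j)\psi_j$ is negligible. By the equation,
$$
\int_D\int_{\Rn\setminus D}\Phi\bigl(u_j(x)-u_j(x')\bigr)K(x-x')\,\psi_j(x)\,dx'\,dx
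$$
is bounded from below by a negligible quantity. No taut pair begins at $y$, so the positive part of the integrand has a negligible integral when $\tau$ is small. Hence the negative part has one, too. But the contribution of $x$ near $y$ and $x'$ near $x_*$ is not negligible, since $(x_*,y)$ is taut.

(ii) This follows from Lemma \ref{flow} and the inequality $|u|\leq\delta^s$.

(iii) Take $\xi$ with compact support in $\{u>0\}$, divide \eqref{stat} by $pm_j$, and use Lemma \ref{flow}(iii). No mass arrives in $\{u>0\}$. In the limit we therefore get $\int|h|^{s-2}h\cdot\xi(x)\,d\pi=0$.
\end{proof}

\section{Higher Eigenfunctions}\label{sec:higher}

A peak can be kept in equilibrium by the boundary alone only at a critical point of the distance function. The following condition excludes this.

\begin{definition}
Let $0<\kappa<1$. A length $\ell>0$ is \emph{$\kappa$-regular} for $\Omega$, if for every $x$ with $|\delta(x)-\ell|\leq\kappa\ell$ there is a unit vector $e$ such that
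$$
\delta(x+te)\geq\delta(x)+\kappa t\qquad\text{for }0\leq t\leq\kappa\ell.
$$
\end{definition}

\begin{thm}[Main theorem]\label{main}
There are $p_0=p_0(n,I,d,\kappa)$ and $\theta=\theta(n,I,d)<1$ with the following property. Let $s\in I$, $p\geq p_0$, and let $\Omega$ be any bounded domain. Let $u$ be a stationary eigenfunction such that $\lambda^{-1/(sp)}$ is $\kappa$-regular for $\Omega$. Then there are a compact set $\Sigma\subset\Omega$ with $\mathcal H^d(\Sigma)>0$ and a constant $C$ such that
$$
C^{-1}r^{\frac{sp}{p-2}+\theta^p}\leq\osc_{B(x,r)}u\leq C\,r^{\frac{sp}{p-2}-\theta^p}
$$
for all $x\in\Sigma$ and all small $r>0$.
\end{thm}

\begin{proof}
By Theorem \ref{frontthm} it is enough to show that $u$ contains a front. Suppose that there is a sequence $u_j$, with $p_j\to\infty$, that satisfies the assumptions and contains no fronts. We normalize it and pass to the limit as in Section \ref{sec:forces}. Changing the signs if necessary, we have $\mu(\{u=1\})>0$.

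\medskip
\emph{Step 1. Choice of a point.} If $\delta(x)=1$, there is a unit vector $e$ with $\delta(x+te)\geq1+\kappa t$ for small $t\geq0$. Then $e\cdot(x-y)\geq\kappa$ for all $y\notin O$ with $|x-y|=1$. By (ii) and (iii) of Proposition \ref{macro}, the pairs from $\{u=1\}$ to $\{u=-1\}$ must have positive $\pi$-measure.

Define
$$
f_{0,j}(x)=2\int_{\frac12<|h|<\frac32}\bigl([u_j]^+\bigr)^{p-1}K\,dy,\qquad
f_{1,j}(x)=2\int_{|h|>\frac32}\bigl([u_j]^+\bigr)^{p-1}K\,dy.
$$
In $\{u>0\}$, the limits of $f_{0,j}/m_j$ and $f_{1,j}/m_j$ are the first marginals of the parts of $\pi$ with the lengths $1$ and $2^{1/s}$. Their sum is $\mu$, and the second one is not zero. Hence, for a suitable cut-off function $\zeta$ supported in $\{u>0\}$,
$$
\lim_{j\to\infty}\frac1{m_j}\int\zeta\,\bigl(u_j^{p-1}-f_{0,j}\bigr)\,dx>0.
$$
Measure subsets of $\spt\zeta$ by $m_j^{-1}u_j^{p-1}dx$. For some $c_0>0$, the set where $f_{0,j}\leq(1-c_0)u_j^{p-1}$ has measure at least $c_0$. Let $k(x)=p^n(1+p|x|)^{-n-1}$. The integral of $f_{1,j}+m_j+k*|u_j|^{p-1}$ over $\spt\zeta$ is at most $Cm_j$. The set where this function exceeds $Nu_j^{p-1}$ therefore has measure at most $C/N$. For a large fixed $N$ we thus find points $x_j\in\spt\zeta$ such that, with $t_j=u_j(x_j)$,
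\begin{equation}\label{typical}
f_{0,j}(x_j)\leq(1-c_0)t_j^{p-1},\qquad f_{1,j}(x_j)+m_j+\bigl(k*|u_j|^{p-1}\bigr)(x_j)\leq Nt_j^{p-1}.
\end{equation}
In particular $t_j^{p-1}\geq p^{-C}$, so that $p(1-t_j)\leq C\log p$. We may assume that $x_j\to x_*$. Then $u(x_*)=1$, and $u>0$ in $\ol B(x_*,\frac12)$.

\medskip
\emph{Step 2. The equation at the scale $1/p$.} Put
$$
F_j(x,t)=2\int_{|y-x_*|>\frac12}\Phi(t-u_j(y))K(x-y)\,dy.
$$
In the variables $x=x_j+X/p$ and $t=t_j+\tau/p$ we define
$$
T_j(X,\tau)=\frac{\Phi(t)-F_j(x,t)}{t_j^{p-1}},\qquad W_j(X)=p\,\bigl(u_j(x)-t_j\bigr).
$$
Let $P$ be the compact set of those $y$ for which $(x_*,y)$ is taut. For bounded $X$ and $\tau$, the part of $F_j$ that comes from outside any neighbourhood of $P$ is negligible in $C^2$. Near $P$, the measures $2t_j^{1-p}(t_j-u_j(y))^{p-1}K(x_j-y)\,dy$ have bounded mass by \eqref{typical}. By Proposition \ref{macro}(i), a subsequence converges to $\sigma_0+\sigma_1$, where $\sigma_0$ is supported in $P\cap\{u=0\}$ and $\sigma_1$ in $P\cap\{u=-1\}$. Near $P$ we also have
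$$
\frac{K(x-y)}{K(x_j-y)}\to\exp\frac{sX\cdot(y-x_*)}{|y-x_*|^2},\qquad
\Bigl(\frac{t-u_j(y)}{t_j-u_j(y)}\Bigr)^{p-1}\to\exp\frac{\tau}{1-u(y)},
$$
together with the derivatives in $X$ and $\tau$. Hence $T_j\to T$ in $C^2_{\rm loc}(\Rn\times\R)$, where
\begin{gather*}
T(X,\tau)=e^\tau\bigl(1-G_0(X)\bigr)-e^{\tau/2}G_1(X),\\
G_i(X)=\int\exp\frac{sX\cdot(y-x_*)}{|y-x_*|^2}\,d\sigma_i(y).
\end{gather*}
By \eqref{typical}, $G_0(0)\leq1-c_0$.

We call $(X_0,\tau_0)\in\Rn\times\R$ a \emph{limit point}, if $X_j\to X_0$ and $W_j(X_j)\to\tau_0$ along some subsequence and for some points $X_j$.

\medskip
\emph{Step 3. The window at a limit point.} Let $(X_0,\tau_0)$ be a limit point and put $x_j'=x_j+X_j/p$. Define $r_j$ by $r_j^{s_jp}=(pt_j)^{1-p}$. Then $pr_j^{s_j}\to1$, and $pr_j$ tends to zero like a negative power of $p$. Let
$$
w_j(Y)=p\bigl(u_j(x_j'+r_jY)-t_j\bigr)=W_j(X_j+pr_jY),
$$
and let $D_j$ be the ball that corresponds to $B(x_*,\frac12)$. By \eqref{restrict} and scaling,
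\begin{equation}\label{window}
\A_{D_j}w_j=g_j\quad\text{in }D_j,\qquad g_j(Y)=T_j\bigl(X_j+pr_jY,\,w_j(Y)\bigr).
\end{equation}
By \eqref{morrey} and Lemma \ref{local}, $|[w_j]|\leq C|h|^{s_j-n/p}$ in $D_j$. So we may assume that $w_j\to w$ locally uniformly in $\Rn$, with $w(0)=\tau_0$. Then $g_j\to S(w)$ locally uniformly, where $S=T(X_0,\cdot)$.

Fix a small $r_0>0$. By Proposition \ref{macro}(i) there is a number $\vartheta\in(\frac12,1)$ such that
$$
1-u(x)<\vartheta|x-x_*|^s\qquad\text{for }r_0\leq|x-x_*|\leq\tfrac12.
$$
For $M\geq1$ let
$$
b_j(Y)=\vartheta\min\{|Y|,|Y|^{s_j}\},\qquad\psi_j=\min\{(M-w_j-b_j)^+,2M\}\quad\text{in }D_j.
$$
In the above annulus $w_j+b_j=p\,(u(x)-1+\vartheta|x-x_*|^s+o(1))$, where $x=x_j'+r_jY$. Hence $\psi_j$ is supported where $|x-x_*|\leq r_0$, and it is an admissible test function in \eqref{window}.

Let $F_j^+$ be defined like $F_j$, but with the positive part of the integrand, and let $t_j^+=t_j+M/p$. On the support of $\psi_j$ we have $u_j(x)\leq t_j^+$. Since $t_j^+-u_j(y)\leq3$ and $|x-y|\geq\frac14$,
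$$
F_j^+(x,u_j(x))\leq F_j^+(x_j',t_j^+)\exp\Bigl(-\tfrac14\bigl(M-w_j(Y)\bigr)+Cp\,|x-x_j'|\Bigr).
$$
Here $M-w_j\geq b_j$ and $p|x-x_j'|\leq Cr_0^{1-s}|Y|^{s_j}$. By Step 2, $F_j^+(x_j',t_j^+)\leq C_Mt_j^{p-1}$. If $r_0$ was chosen small enough, it follows that
$$
-g_j(Y)\leq C_M\exp\bigl(-|Y|^{s_j}/16\bigr)\quad\text{on }\spt\psi_j.
$$
Now apply Lemma \ref{cone} to $v=M-w_j$, for which $\E_{D_j}(v,\psi_j)=-\int g_j\psi_j$. We draw two conclusions. First, by Fatou's lemma,
\begin{equation}\label{down}
\int S(w)\,\psi\,dY\leq0,\qquad\text{where }\psi=\lim\psi_j.
\end{equation}
Second, the set $Q$ in Lemma \ref{cone} contains any given ball $B'$ when $M$ is large, and therefore
\begin{equation}\label{flux}
\int_{B'}\int_{D_j}|[w_j]|^{p-1}\min\{1,|[w_j]|\}\,K\leq C_{B'}.
\end{equation}

\medskip
\emph{Step 4. At every limit point, $T\leq0$.} Suppose that $S(\tau_0)>0$. For large $M$ we have $\psi(0)>0$, and \eqref{down} shows that $S(w)<0$ somewhere. From the form of $T$ we see that $S$ has exactly one zero $\tau_*$, that $c=S'(\tau_*)>0$, and that $w$ takes values on both sides of $\tau_*$. Choose $\Delta>0$ and balls $B^\pm$ such that $\pm(w-\tau_*)\geq3\Delta$ in $B^\pm$ and $c/2\leq S'\leq2c$ in $[\tau_*-\Delta,\tau_*+\Delta]$. Let $z_0\in\partial\{w>\tau_*\}$, and let $B$ be a ball around $z_0$ in which $|w-\tau_*|\leq\Delta/2$. Let $D$ be a very large ball centred at the origin. We claim that
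$$
H_j(Y,\tau)=2\int_{D_j\setminus D}\Phi\bigl(\tau-w_j(Z)\bigr)K(Y-Z)\,dZ
$$
tends to zero in $C^2$ for $Y\in\ol B$ and $|\tau-\tau_*|\leq\Delta$.

Consider those $Z$ for which $w_j(Z)<\tau$; the others are treated in the same way, with $B^-$ in place of $B^+$. For $Y'\in B^+$ put $q=w_j(Y')-w_j(Z)$. Then
$$
0<\tau-w_j(Z)\leq q-\Delta,\qquad q\leq C|Z|^{s_j},\qquad K(Y-Z)\leq e^{Cp/|Z|}K(Y'-Z).
$$
If $D$ is large enough, $C/|Z|\leq\Delta/(4q)$. The integrand and its first and second derivatives in $(Y,\tau)$ are then bounded by
$$
C\,(1+p/q)^2\,e^{-\Delta p/(2q)}\cdot q^{p-1}K(Y'-Z).
$$
We integrate over $Z$ and average over $Y'\in B^+$. By \eqref{flux} the integral of $q^{p-1}K$ is bounded. Where $q\leq\e p$, the factor in front of it is uniformly small when $\e$ is small. Where $q>\e p$, that factor is bounded, and $Z$ corresponds to a point of $B(x_*,\frac12)$ whose distance from $x_*$ is at least $c(\e)>0$. Such points do not form taut pairs with $x_*$. Thus $q\leq\vartheta'|Y'-Z|^{s_j}$ there, with $\vartheta'<1$, and this part is negligible by \eqref{slack}. The claim follows.

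By \eqref{restrict}, \eqref{window} and \eqref{flux}, the functions $w_j-\tau_*$ satisfy $(\star)$. The numbers $\e_j$ in Lemma \ref{zoom} are bounded. Taking $\rho_*$ small in that lemma, we find that $u_j$ contains a front for large $j$. This was excluded.

\medskip
\emph{Step 5. At a limit point with $G_0(X_0)<1$, we have $T=0$.} Suppose that $S(\tau_0)<0$. Then $S$ again has exactly one zero $\tau_*$, with $\tau_*>\tau_0$, and $S>0$ to the right of it. For every $Y$ the point $(X_0,w(Y))$ is a limit point, so $S(w)\leq0$ in $\Rn$ by Step 4. Moreover,
$$
w_j(Y)\leq\tau_*+1\qquad\text{for }|Y|\leq(pr_j)^{-1/2}
$$
and large $j$. Indeed, otherwise $(X_0,\tau_*+1)$ would be a limit point by the intermediate value theorem, contrary to Step 4. For larger $|Y|$ we have $w_j\leq p(1-t_j)\leq C\log p$, while $b_j$ exceeds a positive power of $p$. Hence the functions
$$
\widehat\psi_j=\min\{(M+w_j-b_j)^+,2M\},\qquad M=1+|\tau_0|,
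$$
are supported in a fixed ball. Their limit $\widehat\psi$ is positive at the origin. Lemma \ref{cone} gives $\int S(w)\widehat\psi\,dY\geq0$. This is impossible, since $S(w)\leq0$ and $S(w(0))<0$.

\medskip
\emph{Step 6. The contradiction.} The set $U=\{G_0<1\}$ is open and convex, and it contains the origin. Since $W_j(0)=0$, Step 5 gives $G_1(0)=1-G_0(0)>0$. For $X\in U$ the only zero of $T(X,\cdot)$ is
$$
W(X)=2\log\frac{G_1(X)}{1-G_0(X)},
$$
and $W(0)=0$. We claim that $W_j\to W$ in $U$. If $|W_j(X)-W(X)|\geq\e$ along a subsequence, there are points $X_j$ on the segment from $0$ to $X$ with $|W_j(X_j)-W(X_j)|=\e$. They produce a limit point that contradicts Step 5.

Now the bound for the convolution in \eqref{typical} and Fatou's lemma give
$$
\int_U\Bigl(\frac{G_1(X)}{1-G_0(X)}\Bigr)^2\frac{dX}{(1+|X|)^{n+1}}\leq N.
$$
But this integral diverges. If $U\neq\Rn$, then $1-G_0\leq C\dist(\cdot,\partial U)$ near any boundary point of $U$, while $G_1$ is positive there. If $U=\Rn$, we use that $G_1$ grows exponentially in an open cone, because $\sigma_1\neq0$. This contradiction proves the theorem.
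\end{proof}

\section{Consequences}

As in \cite{LL14}, let $R_1$ be the inradius of $\Omega$, and let $R_2$ be the largest common radius of two disjoint open balls in $\Omega$. We have $R_2<R_1$ whenever the largest inscribed ball is unique. This is so for intervals, cubes, simplices and strictly convex domains.

\begin{cor}\label{convex}
Let $\Omega$ be convex, with $R_2<R_1$. There is a $p_0=p_0(\Omega,I,d)$ such that the following holds for $s\in I$ and $p\geq p_0$.
\begin{enumerate}
\item[\rm(i)] An eigenfunction is locally Lipschitz continuous in $\Omega$ if and only if it is a first eigenfunction.
\item[\rm(ii)] Every second eigenfunction, and for $s>1/2$ every sign-changing eigenfunction, satisfies \eqref{growth} on a compact set $\Sigma\subset\Omega$ with $\mathcal H^d(\Sigma)>0$. It belongs to $C^{0,\beta}_{\rm loc}(\Omega)$ for all $\beta<\gamma$ and for no $\beta>\gamma+\theta^p$.
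\end{enumerate}
\end{cor}

\begin{proof}
Fix $R'\in(R_2,R_1)$. We claim that $\ell=\lambda^{-1/(sp)}<R'$ for all sign-changing eigenfunctions when $p$ is large. Suppose that $\ell\geq R'$ for a sequence $u_j$. Testing with $u_j^\pm$ gives $\E(u_j^\pm)\leq\lambda\int|u_j^\pm|^p$. By \eqref{morrey}, the functions $u_j^\pm/\|u_j^\pm\|_\infty$ converge uniformly along a subsequence. The limits $v^\pm$ have maximum $1$, vanish outside $\Omega$, and satisfy $v^+v^-=0$ and $|[v^\pm]|\leq(|h|/R')^s$. They are therefore positive in two disjoint balls of radius $R'$, which is impossible.

The function $\delta$ is concave in $\Omega$. If $\delta(x)\leq(R'+R_1)/2$, then the segment from $x$ to a maximum point of $\delta$ has length at least $(R_1-R')/2$. Along it, $\delta$ increases from $\delta(x)$ at an average rate of at least $(R_1-R')/(2\diam\Omega)$. Hence all lengths $\ell\leq R'$ are $\kappa$-regular for one $\kappa=\kappa(\Omega)$.

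Now (ii) follows from Theorem \ref{main}, Lemma \ref{statlem} and Theorem \ref{bs}. A locally Lipschitz eigenfunction is stationary, and $\gamma+\theta^p<1$ for large $p$. By Theorem \ref{main} it cannot change sign. Together with Theorem \ref{first} this proves (i).
\end{proof}

\begin{cor}\label{lipschitz}
Let $\Omega$ be a bounded Lipschitz domain. There are $\Lambda$ and $p_0$ such that, for $s\in I$ and $p\geq p_0$, no eigenfunction with $\lambda\geq\Lambda^p$ is locally Lipschitz continuous. If $s>1/2$, all these eigenfunctions have the properties in Corollary \ref{convex}{\rm(ii)}.
\end{cor}

\begin{proof}
There is a $\kappa>0$ such that each boundary point has a neighbourhood $V$ and a unit vector $e$ with $(\Omega\cap V)+B(te,\kappa t)\subset\Omega$ for small $t>0$. Applying this to the ball $B(x,\delta(x))$, we see that all small lengths are $\kappa$-regular. We conclude as before.
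\end{proof}

Fronts are not confined to eigenvalue problems. The next result applies, for example, to any layer solution of the fractional $p$-Allen--Cahn equation.

\begin{cor}
Let $s\in I$ and $p\geq p_0(n,I,d)$. Suppose that $|u|\leq1$, $u(0)=\frac12$, and that $(-\Delta_p)^su=u-u^3$ weakly in $\Rn$. Then \eqref{growth} holds on a compact set $\Sigma$ with $\mathcal H^d(\Sigma)>0$.
\end{cor}

\begin{proof}
Consider a sequence of such solutions with $p_j\to\infty$. The quantity $E$ in the proof of Lemma \ref{local} is finite by Caccioppoli's inequality, and that proof bounds it uniformly. Thus Lemma \ref{flow} applies in $\Rn$, with $m_j=1$ and $\nu=(u-u^3)\,dx$, where $u$ is the limit. Since $\nu^+\neq0$, also $\nu^-\neq0$, and $u$ changes sign. Take a small ball $B$ around a point of $\partial\{u>0\}$ and a large ball $D$. By \eqref{restrict} and \eqref{slack} we are in the situation $(\star)$. Lemma \ref{zoom} shows that $u_j$ contains a front for large $j$, and Theorem \ref{frontthm} applies.
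\end{proof}

\section{The Interval}\label{sec:1d}

In one dimension the balance of forces also locates the eigenvalues.

\begin{prop}
Let $\Omega$ be an interval of length $L$. Let $\lambda_j$ be eigenvalues with stationary eigenfunctions, where $p_j\to\infty$ and $s_j\to s$. If $\lambda_j^{1/p_j}\to\Lambda<\infty$, then
$$
\Lambda=\Bigl(\frac{2+(k-1)\,2^{1/s}}{L}\Bigr)^{s}\qquad\text{for some }k=1,2,3,\dots
$$
\end{prop}

\begin{proof}
In the notation of Section \ref{sec:forces}, $O$ is an interval of length $L\Lambda^{1/s}$. By Proposition \ref{macro}, $\mu$-almost every point has a partner on each side. A partner is either an endpoint of $O$ at the distance $1$, or a point of $\spt\mu$ at the distance $2^{1/s}$. By closedness the same holds at every point of $\spt\mu$. Starting from one such point and moving in both directions, we reach the two endpoints after finitely many steps. If $k$ points of $\spt\mu$ are visited, the length of $O$ is $2+(k-1)2^{1/s}$.
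\end{proof}

For $s>1/2$, the finite limits of the $p^{\text{th}}$ roots of \emph{all} eigenvalues thus lie in a discrete set. For $L=2$ and $k=1,2,3$ these are the eigenvalues in the three examples at the end of \cite{LL14}. The $\infty$-eigenfunctions in those examples have cusps at their peaks. By Corollary \ref{convex}, the first eigenfunction is locally Lipschitz continuous for every large finite $p$, while the higher ones are singular already before the limit is taken.

\end{document}
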